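\documentclass[aps,pre]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Number of bonds in site-diluted lattices: a uniform local limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shchur and Vasilyev found the mean and the variance of the number of bonds
between occupied sites of a hypercubic lattice. We determine asymptotically
the probabilities of its individual values, with an error bound that applies
to general graphs. Both a fixed number of occupied sites and independent
occupation are treated. For a fixed concentration $p$ on any $D$-regular graph
with $N$ sites and $D=o(N)$, the local Gaussian law holds if and only if
$\omega=p(1-p)\sqrt{DN/2}$ diverges. Its error is $O(1/\omega+\sqrt{D/N})$,
which is optimal, and an explicit correction term reduces the error to the
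square of this quantity. We also obtain the local limit theorem for sparse
random graphs and the acceptance rate of sampling with a prescribed number of
bonds.
\end{abstract}

\maketitle

\section{Introduction}

A diluted sample on a lattice of $N$ sites can be prepared by occupying a
uniformly chosen set of $s$ sites ({\it s-sampling}), or by occupying every
site independently with probability $p$ ({\it p-sampling}). Let $b$ be the
number of bonds, that is, of lattice edges with both ends occupied. Shchur and
Vasilyev~\cite{SV} calculated the mean and the variance of $b$ on periodic
hypercubic lattices. They also proposed to keep only the samples in which both
$s$ and $b$ take prescribed values ({\it sb-sampling}). The cost of this
procedure is set by a single probability $P(b=k)$, which two moments do not
determine.

In statistics $b$ is called a join count, and its moments go back to
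Moran~\cite{Moran}. Central limit theorems for $b$ and for closely related
edge counts on general graphs are well developed~\cite{BC,CLT,Athreya}. They
do not resolve individual values. Local limit theorems, which do, are
classical for a fixed random field on a lattice of fixed
dimension~\cite{DT,GH}. For monochromatic edges of a graph with maximum degree
$D$, approximations by integer-valued laws are known when the number of
colours is much larger than $D^2$~\cite{SW}.

For large degrees the local problem is more delicate. Kwan, Sah, Sauermann and
Sawhney~\cite{KSSS} found the order of $P(b=k)$ for p-sampling on Ramsey
graphs, where the local Gaussian law can fail. The closest result to ours is
due to Balister, Powierski, Scott and Tan~\cite{BPST}. They proved the local
Gaussian law for s-sampling on a typical dense random graph, with $s/N$
bounded away from $0$ and $1$ and with error $N^{-1/14+o(1)}$, and they raised
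the problem of sparse graphs.

We address three questions: i) when is $P(b=k)$ Gaussian if the size, the
degrees and the concentration all vary together? ii) how large is the
deviation from the Gaussian, and what is its form? iii) what fraction of the
samples does sb-sampling accept?

Section~\ref{sec1d} uses the ring to identify the relevant parameter.
Section~\ref{secany} contains the main result, eq.~(\ref{main}), and its proof.
It is specialized to regular and hypercubic lattices in Section~\ref{secreg}.
Optimality, random graphs and sb-sampling are discussed in
Section~\ref{discussion}. Throughout, $0<p<1$, $q=1-p$ and $w=pq$. For
s-sampling, $p$ stands for $s/N$.

\section{One-dimensional lattice}
\label{sec1d}

\subsection{s-sampling}

For a ring of $L\ge4$ sites, the exact distribution given in~\cite{SV} can be
rewritten in the hypergeometric form
\begin{equation}
P(b=k)=\binom{s}{k}\binom{L-1-s}{s-1-k}\Big/\binom{L-1}{s-1}.
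\end{equation}
For fixed $p$ and large $L$, its standard deviation and skewness are, to
leading order,
\begin{equation}
\omega=w\sqrt L,\qquad \gamma=(q-p)^2/\omega .
\label{ring}
\end{equation}
These values will serve as a check on the general formula.

\subsection{p-sampling}

Here the variance is $Lp^2q(1+3p)$~\cite{SV}. The number $b$ equals $L$, minus
twice the number of empty sites, plus the number of edges with two empty ends.
The last number is zero with probability at least $1-Lq^2$. For
$L^{-1}\ll q\ll L^{-1/2}$ the variance therefore diverges, while $b$ almost
always has the parity of $L$. Thus a large variance does not imply a local
Gaussian law. In both ensembles we shall require $\omega$ to be large.

\section{Arbitrary lattice}
\label{secany}

Consider any simple graph with $N$ sites, $M\ge1$ edges and $T$ triangles. Let
$D_v$ be the degree of the site $v$, $D=\max_v D_v$ and $\bar D=2M/N$. Let
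$x_v\in\{0,1\}$ be the occupation number, and $y_v=x_v-p$. In s-sampling
$\sum_vy_v=0$, so in both ensembles
\begin{equation}
b=Mp^2+H,\qquad H=Q+\sum_v\ell_vy_v,\qquad
Q=\sum_{\text{edges }vv'}y_vy_{v'},
\end{equation}
where the coefficients $\ell_v$ and the exact mean $\mu$ of $b$ are
\begin{equation}
\begin{array}{lll}
\ell_v=pD_v, & \mu=Mp^2 & \text{(p-sampling)},\\[2pt]
\ell_v=p(D_v-\bar D),\quad & \mu=Mp^2-Mw/(N-1)\quad & \text{(s-sampling)}.
\end{array}
\end{equation}
For a function $A$ of the occupation numbers, $\E A$ is the average under
independent occupation, $\|A\|=(\E|A|^2)^{1/2}$, and $\langle A\rangle_s$ is
the average in s-sampling. Define
\begin{equation}
\omega=\|Q\|=w\sqrt M,\qquad
\sigma^2=\E H^2=\omega^2+w\sum_v\ell_v^2,\qquad
\lambda=1+pD,\qquad \eps=\frac{\lambda}{\omega},
\end{equation}
and $\gamma=\E H^3/\sigma^3$. Since $\E y_v^3=w(q-p)$, expansion of the cube
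gives
\begin{equation}
\gamma\sigma^3=Mw^2(q-p)^2+6Tw^3+3w^2(q-p)\sum_vD_v\ell_v
+6w^2\sum_{\text{edges }vv'}\ell_v\ell_{v'}+w(q-p)\sum_v\ell_v^3 .
\label{gamma}
\end{equation}
Finally, let $\varphi(z)=(2\pi)^{-1/2}e^{-z^2/2}$.

\medskip\noindent{\bf Theorem.} {\it There are absolute constants
$\eps_0,c,C>0$ with the following property. For every graph, every
concentration and either sampling, if $\eps\le\eps_0$, then $|\gamma|\le C\eps$
and, for all integers $k$, with $z=(k-\mu)/\sigma$,}
\begin{equation}
\left|\sigma P(b=k)-\varphi(z)\Big[1+\frac\gamma6(z^3-3z)\Big]\right|
\le C\eps^2+C\,\frac\sigma\omega\,e^{-c\eps^{-1/3}} .
\label{main}
\end{equation}

The last term is $O(\eps^2)$ if $\sigma/\omega$ is bounded by a fixed power of
$1/\eps$. Since $\sigma^2\le2N^3$ and $\omega\ge1$, it is also $O(\eps^2)$ on
every graph as soon as $\eps(\ln N)^3$ is below a suitable absolute constant.

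The rest of this section is the proof. We estimate the characteristic function
$\psi(t)$ of $b-\mu$, first for small $|t|$ and then for the remaining
$|t|\le\pi$. All constants, including those in $O(\cdot)$, are absolute, and
$\eps_0$ is decreased whenever necessary. From $\lambda\ge\max(1,wD)$ and
$2M\le ND$ we have
\begin{equation}
\omega\ge\frac1\eps,\qquad \frac{2D}{N}\le\frac{D^2}{M}\le\eps^2,\qquad
\tau^2\equiv wN\ge\frac{2\omega^2}{wD}\ge\frac{2\omega}{\eps}\ge\frac2{\eps^2}.
\label{basic}
\end{equation}

\subsection{Cumulants}

We begin with the method of cumulants~\cite{SS} for independent occupation.
For real $t$ and $a_v$ put
\[
Z=tQ+\sum_va_vy_v,\qquad \rho^2=\E Z^2=t^2\omega^2+w\sum_va_v^2,\qquad
\beta=\max\big(\lambda|t|,\max_v|a_v|\big).
\]
We show that the cumulants $K_r$ of $Z$ satisfy
\begin{equation}
|K_r|\le 2r^{3r}\rho^2\beta^{r-2}\qquad(r\ge2).
\label{cum}
\end{equation}

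Expand $K_r$ into joint cumulants of $r$ monomials of $Z$. Suppose that $f$ of
them are edge monomials, counted with repetition, and that $j$ distinct sites
occur in all. The joint cumulant vanishes unless these edges connect all $j$
sites and every site occurs in at least two monomials. In particular
$j\le\min(r,f+1)$.

We have $|\E y_v^h|\le w$ for all $h\ge1$, and the coefficients in the
moment--cumulant formula have total modulus at most $r^r$. So the joint
cumulant is at most $r^r$ times its {\it weight}, defined as $w^j$ times the
product of the moduli of the $r$ coefficients. After the sites are labelled
$1,\dots,j$, the list of monomials follows one of at most $r^{2r}$ patterns.
It remains to show that the placements of one pattern on the graph have total
weight at most $2\rho^2\beta^{r-2}$.

If $j\le f$, then $j\ge2$. Following a spanning tree, we find at most
$2MD^{j-2}$ placements. Their total weight is at most
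\[
2\omega^2\lambda^{j-2}|t|^f\beta^{r-f}\le2t^2\omega^2\beta^{r-2}.
\]
If $j=1$ and $f=0$, the total weight is $w\sum_v|a_v|^r\le\rho^2\beta^{r-2}$.
If $j=f+1\ge2$, the edges form a tree without repetitions. It has two leaves
$v,v'$, and each must carry a site monomial. Use
$|a_va_{v'}|\le(a_v^2+a_{v'}^2)/2$, and note that there are at most $D^f$
placements once a leaf is fixed. The total weight is at most
\[
\Big(w\sum_va_v^2\Big)(wD|t|)^f\beta^{r-f-2}\le\rho^2\beta^{r-2}.
\]
This proves (\ref{cum}). For $Z=H$ it gives
$|\gamma|\le C\lambda/\sigma\le C\eps$.

Now let $h\ge4$ be even, with $h^2\beta$ below a small absolute constant, and
put $S(\nu)=\sum_{r=2}^hK_r\nu^r/r!$. For complex $|\nu|\le8$ the $r$th term
is at most $2(8er^2)^r\rho^2\beta^{r-2}$ in modulus. The ratio of consecutive
bounds is at most $8e^3h^2\beta\le1/2$. Hence
\begin{equation}
S(\nu)=\tfrac12\rho^2\nu^2+\tfrac16K_3\nu^3+O(\rho^2\beta^2),\qquad
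|S(\nu)|\le33\rho^2 .
\label{S}
\end{equation}
By Cauchy's inequality, the $r$th Taylor coefficient of $e^{S}$ is at most
$8^{-r}e^{33\rho^2}$ in modulus. For $r\le h$ it equals $\E Z^r/r!$. Since
$|e^{iZ}-\sum_{r<h}(iZ)^r/r!|\le Z^h/h!$, we obtain
\begin{equation}
\frac{\E Z^h}{h!}\le8^{-h}e^{33\rho^2},\qquad
\big|\E e^{iZ}-e^{S(i)}\big|\le3\cdot8^{-h}e^{33\rho^2}.
\label{trunc}
\end{equation}

We also need the following bound, valid for any polynomial $A$ of degree at
most $2n$ in the $y_v$:
\begin{equation}
\big|\E\,Ae^{i\sum a_vy_v}\big|\le
2^n\|A\|\exp\Big(-w\sum_v\sin^2\frac{a_v}2\Big).
\label{low}
\end{equation}
To prove it, expand the exponential in the orthonormal basis
$\prod_{v\in V}(y_v/\sqrt w)$, indexed by sets $V$ of sites, and call the
coefficients $c_V$. For a single site, the coefficients of $1$ and
$y_v/\sqrt w$ have squared moduli $1-4w\sin^2(a_v/2)$ and $4w\sin^2(a_v/2)$.
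Therefore
\[
\sum_{|V|\le2n}|c_V|^2\le4^n\sum_V2^{-|V|}|c_V|^2
=4^n\prod_v\Big(1-2w\sin^2\frac{a_v}2\Big),
\]
and (\ref{low}) follows from the Cauchy--Schwarz inequality.

\subsection{p-sampling}

Fix
\[
n=2\lceil\eps^{-1/3}\rceil,\qquad t_0=\frac{\sqrt n}{10\,\omega},
\]
and write $u=\sigma t$. In this subsection and the next we prove, for the two
ensembles in turn, that
\begin{equation}
\psi(t)=e^{-u^2/2}\Big(1-\frac{i\gamma u^3}6\Big)
+O\big(\eps^2e^{-u^2/400}+e^{-n/2}\big),\qquad |t|\le t_0 .
\label{small}
\end{equation}

Put $F=\sum_{r<n}(itQ)^r/r!$ and $R=(tQ)^n/n!$. Both have degree at most $2n$,
and $|e^{itQ}-F|\le R$. We apply (\ref{trunc}) to $tQ$ with $h=2n$, which is
allowed because $h^2\lambda|t|=O(\eps^{1/6})$. It gives
$\|R\|^2\le\binom{2n}{n}8^{-2n}e^{0.33n}$, and so
\begin{equation}
2^n\|R\|\le e^{-n/2},\qquad \|F\|\le2 .
\label{R}
\end{equation}

We include a parameter $\theta$, so that the same calculation serves both
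ensembles. Take $\theta=0$ for p-sampling and $|\theta|\le\pi$ for s-sampling,
and put
\[
a_v=t\ell_v+\theta,\qquad Y=\sum_vy_v,\qquad \eta=\tau\theta,\qquad
\Phi=\E\,Fe^{i\sum a_vy_v}.
\]
Then $Z=tH+\theta Y$. In both cases $\theta\sum_v\ell_v=0$, so
$\rho^2=u^2+\eta^2$. By (\ref{basic}),
$\beta\le\lambda|t|+|\theta|\le2\eps\rho$, and hence $K_3=O(\eps\rho^3)$. By
(\ref{R}), $|\Phi-\E e^{iZ}|\le e^{-n/2}$. We claim that
\begin{equation}
\Phi=e^{-\rho^2/2}\Big(1-\frac{iK_3}6\Big)+O\big(\eps^2e^{-\rho^2/400}\big).
\label{Phi}
\end{equation}

If $\rho^2\le100n$, apply (\ref{trunc}) with $h=2000n$. Again
$h^2\beta=O(\eps^{1/6})$, and we get $\Phi=e^{S(i)}+O(e^{-n/2})$. In this range
$e^{-n/2}\le C\eps^2e^{-\rho^2/400}$ and $\eps\rho^3=O(\eps^{1/2})$.
Equation (\ref{S}) gives
\[
e^{S(i)}=e^{-\rho^2/2}\big[1-iK_3/6+O\big(\eps^2(\rho^4+\rho^6)\big)\big],
\]
and (\ref{Phi}) follows.

If $\rho^2>100n$, we use (\ref{low}). As $|a_v|\le\pi+1$, we have
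$\sin^2(a_v/2)\ge a_v^2/25$. Also $w\sum_va_v^2\ge\rho^2-n/100$. Thus
\[
|\Phi|\le2^{n+1}e^{-(\rho^2-n/100)/25}\le2e^{-n-\rho^2/50}.
\]
The main term of (\ref{Phi}) is also $O(e^{-n-\rho^2/50})$ here, so
(\ref{Phi}) holds in this range too.

For p-sampling $\psi(t)=\E e^{iZ}$, $\rho=|u|$ and $K_3=\gamma u^3$. This gives
(\ref{small}).

\subsection{s-sampling}

This ensemble is p-sampling conditioned on $Y=0$. By Stirling's formula, the
condition has probability $P_s=(2\pi\tau^2)^{-1/2}[1+O(\tau^{-2})]$, and
\begin{equation}
\langle A\rangle_s=\frac1{2\pi P_s}\int_{-\pi}^{\pi}\E\,Ae^{i\theta Y}d\theta .
\end{equation}
Together with (\ref{low}) and (\ref{R}), this yields
\[
\langle R\rangle_s\le C\tau e^{-n/2}\int_{-\pi}^\pi
e^{-\tau^2\sin^2(\theta/2)}d\theta\le Ce^{-n/2}.
\]
We may therefore replace $e^{itQ}$ by $F$, and obtain
\begin{equation}
\langle e^{itH}\rangle_s=\frac{1+O(\eps^2)}{\sqrt{2\pi}}
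\int_{-\pi\tau}^{\pi\tau}\Phi\,d\eta+O(e^{-n/2}).
\end{equation}
Insert (\ref{Phi}), with $K_3=\E(uH/\sigma+\eta Y/\tau)^3$. The terms odd in
$\eta$ integrate to zero. Since $\sum_v\ell_v=0$, we have $\E HY^2=2Mw^2$, so
the even part of $K_3$ is
\[
\gamma u^3+6\delta u\eta^2,\qquad \delta=\frac{Mw}{N\sigma}\le\eps .
\]
By (\ref{basic}), extending the integral of the main term to all real $\eta$
costs $O(\eps^2e^{-u^2/4})$. Hence
\[
\langle e^{itH}\rangle_s=e^{-u^2/2}\Big(1-\frac{i\gamma u^3}6-i\delta u\Big)
+O\big(\eps^2e^{-u^2/400}+e^{-n/2}\big).
\]
To obtain $\psi(t)$ we multiply by $e^{itMw/(N-1)}=e^{iu(\delta+O(\eps^2))}$.
This cancels the term $-i\delta u$ within the stated error, and proves
(\ref{small}).

\subsection{Large $t$}

For the remaining $t$ we use an inequality which involves the graph only
through $N$, $M$ and $D$. Put $\kappa=wD/4$. Let $W$ be the difference of two
independent Poisson variables of mean $\kappa/2$, so that
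$\E e^{i\alpha W}=e^{-\kappa(1-\cos\alpha)}$, and let $W'$ be an independent
copy. Define
\[
g(t)=\E\,e^{-\kappa(1-\cos tW)}=\E\,e^{itWW'}\in(0,1].
\]
We show that, in both ensembles and for all real $t$,
\begin{equation}
|\psi(t)|\le g(t)^m+Ce^{-c\tau^2},\qquad m=\frac{M}{32D^2}.
\label{large}
\end{equation}
The proof combines three known devices. These are the pairing of
sites~\cite{KST}, the decoupling of characteristic functions~\cite{Dec,KSSS},
and Finner's inequality~\cite{Finner}, which was used in a similar spirit for
counting problems in~\cite{LZ}. Finner's inequality states that if $G_l\ge0$
are functions of independent variables, and each variable enters at most $r$
of them, then $\E\prod_lG_l\le\prod_l(\E G_l^r)^{1/r}$.

{\it Choice of pairs.} Let $A(\cdot,\cdot)$ be the adjacency matrix. For
$\lfloor N/2\rfloor$ disjoint pairs of sites $(v_j,v_j^*)$ and $j\ne l$, put
\[
B_{jl}=A(v_j,v_l)-A(v_j,v_l^*)-A(v_j^*,v_l)+A(v_j^*,v_l^*).
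\]
This symmetric matrix has at most $2D$ nonzero entries in each row.

Choose the pairs uniformly at random. A given edge is the only edge between
two different pairs unless one of its ends is unpaired, or its ends are paired
together, or one of the three other connections between the two pairs is an
edge. Each of these events has probability $O(D/N)=O(\eps^2)$. So for some
pairing $|B_{jl}|=1$ for at least $M/2$ unordered $\{j,l\}$, and we fix such a
pairing. A random bipartition separates half of these on average. We can thus
split the pairs into classes $I$ and $J$ such that
\begin{equation}
\sum_{l\in J}n_l\ge M/4,\qquad n_l=\#\{j\in I:|B_{jl}|=1\}\le2D .
\label{nl}
\end{equation}

{\it Reduction to independent variables.} Call a pair active if exactly one of
its sites is occupied, and let $\mathcal A$ be the set of active pairs.
Condition on $\mathcal A$ and on the occupation of all sites outside these
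pairs. In either ensemble the numbers $\xi_j=x_{v_j}$, $j\in\mathcal A$, are
then independent fair bits, and $b$ equals $\sum_{j<l}B_{jl}\xi_j\xi_l$ plus an
affine function of them. So $|\psi(t)|$ is at most the average of
$\Psi(\mathcal A)$, where
\[
\Psi(U)=\sup_{\alpha\in\mathbb R^U}\Big|\E_\xi\exp\Big(
it\sum_{j<l;\ j,l\in U}B_{jl}\xi_j\xi_l+i\sum_{j\in U}\alpha_j\xi_j\Big)\Big| .
\]
Enlarging $U$ cannot increase $\Psi(U)$, as one sees by conditioning on the
added bits. The average of $\Psi$ over the sets of a given size is therefore a
nonincreasing function of that size.

Let $U$ now be a random set, independent of $\mathcal A$, which contains each
pair independently with probability $w/2$. Both $\mathcal A$ and $U$ are
uniform given their sizes, so
\begin{equation}
|\psi(t)|\le\E\Psi(U)+P(|\mathcal A|<\tau^2/2)+P(|U|>\tau^2/2).
\label{thin}
\end{equation}
The size $|U|$ is binomial with mean at most $\tau^2/4$. In p-sampling,
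$|\mathcal A|$ is binomial with mean at least $w(N-1)\ge0.9\tau^2$. By
Chernoff's bound, both probabilities are at most $e^{-c\tau^2}$. Passing to
s-sampling costs a factor of at most $1/P_s\le C\tau$. In either ensemble the
two probabilities thus add up to at most $Ce^{-c\tau^2}$.

{\it Decoupling.} Apply the Cauchy--Schwarz inequality to the average over the
bits in $J$. This introduces an independent copy $\xi'_j$ of each bit in $I$,
and the bits in $J$ then enter the exponent linearly. Averaging over them
first, we get
\[
\Psi(U)^2\le\E_{\xi,\xi'}\prod_{l\in U\cap J}\Big|\cos\frac{tX_l}2\Big|,\qquad
X_l=\sum_{j\in I}B_{jl}\zeta_j,\qquad
\zeta_j=\mathbf 1_{j\in U}(\xi_j-\xi_j').
\]
For random $U$, the $\zeta_j$ are independent of each other and of $U\cap J$.
They take each of the values $\pm1$ with probability $w/8$. Average over
$U\cap J$, using $1-|\cos(\alpha/2)|\ge(1-\cos\alpha)/4$, and then apply
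Finner's inequality with $r=2D$:
\begin{equation}
\E\Psi(U)^2\le\E\prod_{l\in J}e^{-(w/8)(1-\cos tX_l)}
\le\prod_{l\in J}\Big(\E\,e^{-\kappa(1-\cos tX_l)}\Big)^{1/(2D)}.
\label{finner}
\end{equation}
Each average on the right equals $\E e^{itX_lW}$, with $W$ independent of
$X_l$. Averaging over the $\zeta_j$ first gives
\[
\E\prod_{j\in I}\Big[1-\frac w4\big(1-\cos(tB_{jl}W)\big)\Big]
\le\E\Big[e^{-\kappa(1-\cos tW)}\Big]^{n_l/D}\le g(t)^{n_l/(2D)} .
\]
In the first step we dropped the factors with $|B_{jl}|\ne1$, which lie in
$[0,1]$. In the second we halved the exponent and used Jensen's inequality,
since $n_l/(2D)\le1$. By (\ref{nl}) and (\ref{finner}),
$\E\Psi(U)^2\le g^{M/(16D^2)}$. With (\ref{thin}), this proves (\ref{large}).

\subsection{Fourier inversion}

We need two properties of $g$, which hold for all $\kappa>0$:
\begin{equation}
g(t)\le e^{-c\min(1,\kappa^2t^2)}\quad(|t|\le\pi),\qquad\qquad
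\int_{-\pi}^{\pi}g(t)^3dt\le\frac C\kappa .
\label{g}
\end{equation}

For the first, put $X=1-\cos tW\in[0,2]$. Then
\[
1-g\ge c\,\E\min(1,\kappa X),\qquad
\E X=1-e^{-\kappa(1-\cos t)}\ge c\min(1,\kappa t^2).
\]
If $\kappa\le1$, then $\min(1,\kappa X)\ge\kappa X/2$, and so
$1-g\ge c\kappa^2t^2$. If $\kappa>1$, then $\E W^4=3\kappa^2+\kappa$ gives
$\E X^2\le\min(4,\kappa^2t^4)\le C(\E X)^2$. By the Paley--Zygmund inequality,
$X\ge\E X/2$ with probability at least $c$. Hence
$1-g\ge c\min(1,\kappa^2t^2)$ in both cases.

The second property is trivial for $\kappa\le1$, so let $\kappa>1$. The
integral equals $2\pi P(\mathbf W\cdot\mathbf W'=0)$, where the six coordinates
of $\mathbf W,\mathbf W'\in\mathbb Z^3$ are independent copies of $W$. Shifting
the contour by $\pm i\kappa^{-1/2}$ in the Fourier integral for $P(W=j)$ gives
\begin{equation}
P(W=j)\le Ce^{-|j|/\sqrt\kappa}\int_{-\pi}^\pi
e^{-\kappa(1-\cos\alpha)}d\alpha\le C\kappa^{-1/2}e^{-|j|/\sqrt\kappa}.
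\label{W}
\end{equation}

We use the classical fact that, for $\Lambda\ge1$, there are $O(\Lambda^4)$
orthogonal pairs of integer vectors
$\mathbf x,\mathbf x'\in[-\Lambda,\Lambda]^3$. Here is a proof. The vector
$\mathbf x=0$ contributes $O(\Lambda^3)$. Otherwise let $f$ be the greatest
common divisor of the coordinates of $\mathbf x$, and let $fh$ be their largest
modulus, say $fh=|x_3|$. The pair $(x_1',x_2')$ determines $x_3'$. It must
satisfy $(x_1x_1'+x_2x_2')/f\equiv0$ modulo $h$, which has $h$ solutions in
every $h\times h$ square. This leaves $O(\Lambda^2/h)$ vectors $\mathbf x'$.
For given $f$ and $h$ there are at most $26h^2$ vectors $\mathbf x$, and
$\sum_f\sum_{h\le\Lambda/f}\Lambda^2h=O(\Lambda^4)$, as stated.

Now group the orthogonal pairs into shells of width $\sqrt\kappa$ according to
their largest coordinate. By (\ref{W}),
\[
P(\mathbf W\cdot\mathbf W'=0)\le
C\sum_{j\ge1}(j\sqrt\kappa)^4\kappa^{-3}e^{-j}\le C/\kappa ,
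\]
which completes the proof of (\ref{g}).

We have $m\kappa^2=\omega^2/512$ and $m\ge1/(32\eps^2)\ge n$. For
$|t|\le1/\kappa$ we use $g^m\le e^{-c\omega^2t^2}$, and for $|t|>1/\kappa$ we
use $g^m\le e^{-c(m-3)}g^3$. Then (\ref{large}), (\ref{g}) and (\ref{basic})
give
\begin{equation}
\int_{t_0\le|t|\le\pi}|\psi(t)|\,dt\le
\frac C\omega\Big(e^{-cn}+\sqrt m\,e^{-cm}+\omega e^{-c\omega/\eps}\Big)
\le\frac C\omega e^{-cn}.
\label{tail}
\end{equation}

Finally,
\[
\sigma P(b=k)=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}
e^{-iuz}\psi(u/\sigma)\,du .
\]
By (\ref{tail}), the range $|u|>\sigma t_0$ contributes
$O((\sigma/\omega)e^{-cn})$. In the remaining range we insert (\ref{small}),
whose error term contributes $O(\eps^2+(\sigma/\omega)\sqrt n\,e^{-n/2})$.
Since $\sigma t_0\ge\sqrt n/10$, the integral of the main term can be extended
to the whole line at a cost $O(e^{-cn})$. It then equals
$\varphi(z)[1+\gamma(z^3-3z)/6]$. This proves (\ref{main}).

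\section{Regular and hypercubic lattices}
\label{secreg}

\subsection{s-sampling}

On a $D$-regular graph $\ell_v=0$ and $\sigma=\omega$, so the last term of
(\ref{main}) is absorbed in the first. The number of edges with two empty ends
is $b+D(N-2s)/2$. The law of $b-\mu$ is therefore unchanged by
$p\leftrightarrow q$, and we may take $p\le1/2$. Then $\eps\le3\eps_*$, where
\[
\eps_*=\frac1\omega+\sqrt{\frac DN}.
\]
Consequently, for every regular graph and every $s$ with $\eps_*\le\eps_0/3$,
\begin{equation}
\omega P(b=k)=\varphi(z)\Big[1+\frac\gamma6(z^3-3z)\Big]
+O\Big(\frac1{\omega^2}+\frac DN\Big),\qquad
\gamma=\frac{(q-p)^2}\omega+\frac{6T}{M^{3/2}} .
\label{regular}
\end{equation}

The periodic hypercubic lattice of dimension $d$ and side $L\ge4$ has $N=L^d$,
$D=2d$ and $T=0$. Thus (\ref{regular}) holds with
\begin{equation}
\mu=\frac{ds(s-1)}{L^d-1},\qquad \omega=pq\sqrt{dL^d},\qquad
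\gamma=\frac{(1-2p)^2}{pq\sqrt{dL^d}},
\end{equation}
and with a constant independent of $d$, $L$ and $s$. For $d=1$ this agrees with
(\ref{ring}). The exact variance given in~\cite{SV} equals
$\omega^2[1+O(\eps_*^2)]$.

\subsection{p-sampling}

On the same lattice $\ell_v=2dp$, and
\begin{align}
\sigma^2&=dL^dp^2q\,[1+(4d-1)p],\\
\gamma\sigma^3&=dL^d\big[w^2(q-p)^2+12dpw^2(q-p)+24d^2p^2w^2
+8d^2p^3w(q-p)\big].
\end{align}
The first line is the variance found in~\cite{SV}.

For $p\le1/2$ the error in (\ref{main}) is $O(\eps^2)$, uniformly in $d$.
Indeed, $\sigma^2/\omega^2=1+4dp/q$ is at most $9$ if $dp\le1$, while for
$dp>1$ we have $\eps\sigma/\omega\le CdL^{-d/2}\le C$. For $p>1/2$ the error is
$O(\eps^2)$ under either of the conditions stated after (\ref{main}).

\section{Discussion}
\label{discussion}

Let us say that the local Gaussian law holds along a sequence of graphs and
concentrations if $\sup_k|\sigma P(b=k)-\varphi(z)|\to0$. For s-sampling on
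regular graphs with $D=o(N)$, {\it it holds if and only if $\omega\to\infty$}.
Sufficiency follows from (\ref{regular}). For necessity take $p\le1/2$, so that
$0\le\mu\le4\omega^2$, and pass to a subsequence on which $\omega$ has a finite
limit. If the limit is positive, the law fails at $k=-1$, where $z$ is bounded
and the probability is zero. If the limit is zero, it fails at $k=0$, where
$z\to0$ and $\omega P(b=0)\to0$.

The condition $D=o(N)$ cannot simply be omitted. On the complete bipartite
graph with $D=s=N/2$ one always has $b\le s^2/4\le\mu+\omega$.

The error $O(\eps_*)$ of the plain Gaussian approximation is optimal at every
concentration. For a disjoint union of complete graphs of degree $D\ge4$ one
has $T=M(D-1)/3$, and so
\[
\gamma=\frac1\omega+\frac{2(D-3)}{\sqrt M}\ge\frac{\eps_*}2 .
\]
For small $\eps_*$, eq.~(\ref{regular}) then shows that
$|\omega P(b=k)-\varphi(z)|\ge c\eps_*$ near $z=1$.

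The theorem also gives the sparse counterpart of the local limit theorem
of~\cite{BPST}. Take a uniformly random graph with $N$ sites and $M=o(N^2)$
edges, and use s-sampling with $Mp^2\to\infty$ and $p$ bounded away from $1$.
Each degree is hypergeometric. Its second and fourth central moments are at
most those of the corresponding binomial law~\cite{Hoeffding}, and hence at
most $\bar D$ and $\bar D+3\bar D^2$. By the first bound,
\[
\frac{\sigma^2}{\omega^2}=1+\frac p{qM}\sum_v(D_v-\bar D)^2
\]
is bounded in probability. By the second, $M^{-2}\sum_v(D_v-\bar D)^4$ has mean
at most $2/M+12/N$. As $\bar D^2/M\to0$, it follows that $D/\sqrt M$, and with
it $\eps$, tends to zero in probability. Thus
$\sup_k|\sigma P(b=k)-\varphi(z)|\to0$ in probability over the choice of the
graph.

The theorem does not cover graphs with $D^2$ comparable to $M$ or larger, which
include the dense graphs of~\cite{KSSS,BPST}. We also do not know whether the
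last term of (\ref{main}) is needed. It matters only when $\sigma/\omega$
exceeds every fixed power of $1/\eps$.

We end with sb-sampling on the hypercubic lattice. Let the prescribed number of
bonds $k$ be an integer nearest to $\mu$. Then $|z|\le1/(2\omega)$, so the
correction term in (\ref{regular}) is itself $O(\eps_*^2)$. For
$\eps_*\le\eps_0/3$, an s-sample is accepted with probability
\begin{equation}
P_{\rm acc}=\frac1{pq\sqrt{2\pi dL^d}}
\Big[1+O\Big(\frac1{dL^dp^2q^2}+\frac d{L^d}\Big)\Big].
\end{equation}
The procedure proposed in~\cite{SV} therefore needs on average about
$pq\sqrt{2\pi dL^d}$ trials for each sample that it keeps.

\end{document}
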